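\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of the regularity of Loewner curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lind and Tran proved that a driving function in $C^\beta$, $\beta>2$, generates a Loewner curve in $C^{\beta+\frac12}$, with a Zygmund class at integer exponents. We give a short proof, valid for all $\beta>1$, by approximating the driving function with entire functions. The extra half derivative comes from one integration by parts. The same lemmas give their results on analyticity and on the base of the curve, and show that the Zygmund condition cannot be improved to a Lipschitz condition.
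\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Loewner's equation describes a growing slit by a single real function of time. Suppose that $\gamma:[0,T]\to\CC$ is a simple curve which starts on $\RR$ and afterwards stays in the upper halfplane $\HH$. Let $g_t$ map $\HH\setminus\gamma(0,t]$ conformally onto $\HH$, with $g_t(z)-z\to0$ at infinity. We always parametrize $\gamma$ by halfplane capacity, so that $g_t(z)=z+2t/z+O(z^{-2})$. Then
\begin{equation}\label{e:LE}
\partial_tg_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z,
\end{equation}
and $\lambda(t)=g_t(\gamma(t))$ is the driving function of $\gamma$.

The curve is half a derivative smoother than its driving function. Our purpose is to give a short proof of this fact. The Zygmund class $\Lambda_*^n$ in the statement is defined in Section \ref{s:notation}.

\begin{theorem}\label{t:main}
Suppose that $\beta>1$ and $\lambda\in C^\beta[0,T]$. If $\beta+\frac12$ is not an integer, then $\gamma\in C^{\beta+1/2}(0,T]$. If it is an integer, then $\gamma\in\Lambda_*^{\beta-1/2}(0,T]$.
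\end{theorem}

For $\beta>2$ this is the main theorem of Lind and Tran \cite{LT}. They built on the work of Wong \cite{W}, who treated $\frac12<\beta\le2$, with a weaker conclusion at $\beta=\frac32$. The quantitative form is Theorem \ref{t:quant} below. Whether the Zygmund class is optimal was left open in \cite{LT}; in Section \ref{s:example} we exhibit $\lambda\in C^{n+1/2}$ with $\gamma\notin C^{n,1}$.

The other three theorems in the introduction of \cite{LT} follow from the same lemmas. One concerns analytic driving functions.

\begin{theorem}\label{t:analytic}
A driving function that is real analytic on $[0,T]$ generates a curve that is real analytic on $(0,T]$.
\end{theorem}

The remaining two describe the square root singularity at $t=0$, which is already present in the curve $2i\sqrt t$ driven by $\lambda\equiv0$.

\begin{theorem}\label{t:series}
Let $\lambda\in C^{n,\alpha}[0,T]$, where $n\ge1$, $0<\alpha\le1$ and $\lambda(0)=0$. As $t\to0$,
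\[
\gamma(t)=2i\sqrt t+\sum_{2\le m<2(n+\alpha)}i^m\,b_m\,t^{m/2}+O(t^{n+\alpha}),
\]
where $b_m$ is real and is determined by the $\lambda^{(k)}(0)$ with $1\le k\le m/2$.
\end{theorem}

\begin{theorem}\label{t:base}
The conclusions of Theorems \ref{t:main} and \ref{t:analytic} hold for $\Gamma(s)=\gamma(s^2)$ on the closed interval $[0,\sqrt T]$.
\end{theorem}

Here is the idea of the proof. For short times, the curves driven by two functions $\lambda$ and $\tilde\lambda$ satisfy
\[
\gamma(s)-\tilde\gamma(s)=\int_0^1K(u)\,(\lambda-\tilde\lambda)(s-su)\,du,
\qquad K(u)\approx\frac1{2\sqrt u}.
\]
The right side resembles a fractional integral of order $\frac12$. If $\lambda-\tilde\lambda$ has size $A$ and oscillates on the scale $\rho$, then integration by parts shows that $\gamma-\tilde\gamma$ is $O(A\sqrt\rho)$. When the driving functions are holomorphic, all of this remains true for complex $s$. Now a function in $C^\beta$ is a sum of pieces that have size $2^{-j\beta}$, oscillate on the scale $2^{-j}$, and keep these properties in a strip of width $2^{-j}$. Adding the pieces one at a time writes $\gamma$ as a sum of holomorphic functions of size $2^{-j(\beta+1/2)}$ in regions of the same width. Cauchy's estimates then control derivatives of every order.

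The proof in \cite{LT} starts instead from Wong's formula for $\gamma''$. It estimates the successive time derivatives of a regularized backward flow by induction, and then bounds singular integrals in three ranges of the exponent. We need none of these steps, and we use no result from \cite{LT} or \cite{W}.

Section \ref{s:prelim} collects background and two classical approximation lemmas. Section \ref{s:W} defines the curve at complex times and proves the formula above. The proof of Theorem \ref{t:main} is completed in Section \ref{s:smooth}. Section \ref{s:analytic} proves Theorem \ref{t:analytic}, Section \ref{s:base} proves Theorems \ref{t:base} and \ref{t:series}, and Section \ref{s:example} contains the example.

\medskip
\noindent{\bf Remark.} Several ingredients come from earlier work. Equation \eqref{e:ODE} is a rescaling of the equation studied in \cite{LT}, where complex times are used for the analytic case. Shekhar, Tran and Wang \cite{STW} solve the backward equation directly from its singular point, and Tran \cite{T} proves holomorphic dependence on parameters for complex driving functions. The integrating factor in Lemma \ref{l:kernel}, and part (i) of that lemma, come from Wong's proof that $\gamma$ is a Lipschitz function of $\lambda$ \cite[Section 3]{W}. Measuring smoothness by the rate of analytic approximation goes back to Jackson, Bernstein and Zygmund \cite{Zy}, and its use in nonlinear problems is familiar from Moser \cite{Mo} and Zehnder \cite{Ze}. What we add is the cancellation estimate in Lemma \ref{l:kernel}(ii), which makes that method yield the half derivative. For the opposite direction, from $\gamma$ to $\lambda$, see Earle and Epstein \cite{EE}.

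\section{Preliminaries}\label{s:prelim}

\subsection{Notation}\label{s:notation}

Let $I$ be a compact interval, $n\ge0$ an integer and $0<\alpha\le1$. We write $\phi\in C^n(I;M)$ if $\phi,\phi',\dots,\phi^{(n)}$ are continuous and bounded by $M$ on $I$. We write $\phi\in C^{n,\alpha}(I;M)$ if in addition
\[
|\phi^{(n)}(s+\delta)-\phi^{(n)}(s)|\le M\delta^\alpha ,
\]
and $\phi\in\Lambda^n_*(I;M)$ if instead the additional condition is
\[
|\phi^{(n)}(s+\delta)+\phi^{(n)}(s-\delta)-2\phi^{(n)}(s)|\le M\delta .
\]
Such inequalities are always meant for $\delta>0$ and arguments in $I$. We omit $M$ when its value does not matter. For $\alpha<1$, $C^{n+\alpha}$ means $C^{n,\alpha}$; note also that $C^{n+1}\subset C^{n,1}$. Regularity on $(0,T]$ means regularity on every $[s_0,T]$ with $s_0>0$.

The letter $C$ denotes absolute constants, $c$ denotes constants depending on $M,n,T$, and $c_0$ may also depend on $s_0$. They may change from line to line, but never depend on $\alpha$ or on the index $j$. Square roots are principal, and
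\[
S_j=\{z\in\CC:|\im z|<2^{-j}\},\qquad j=0,1,2,\dots
\]

\subsection{Loewner equation}

We refer to \cite[Chapter 4]{La} for the basic theory. Given a continuous real $\lambda$ and $z\in\HH$, the solution of \eqref{e:LE} exists until the time $T_z$ at which $g_t(z)-\lambda(t)$ tends to $0$. The map $g_t$ is conformal from $\{z\in\HH:T_z>t\}$ onto $\HH$. If $\lambda$ has H\"older-$\frac12$ seminorm less than $4$, then it generates a simple curve \cite{MR,Li}, that is, $\{z\in\HH:T_z\le t\}=\gamma(0,t]$. By concatenating short time intervals, the same holds for every $\lambda\in C^1[0,T]$. In particular,
\begin{equation}\label{e:tip}
\gamma(t)\text{ is the only point $z\in\HH$ with }T_z=t.
\end{equation}

For $w\in\HH$, the function $h(u)=g_{t-u}(g_t^{-1}(w))$ solves the backward equation $h'(u)=-2/(h(u)-\lambda(t-u))$ with $h(0)=w$. So $\im h$ increases and $|h'|\le2/\im w$. Integrating, and then using Cauchy's estimate, we obtain
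\begin{equation}\label{e:inverse}
|g_t^{-1}(w)-w|\le\frac{2T}{\im w},\qquad |(g_t^{-1})'(w)|\le1+\frac{8T}{(\im w)^2}.
\end{equation}

\subsection{Approximation lemmas}

The two lemmas of this subsection are classical and do not involve the Loewner equation.

\begin{lemma}\label{l:approx}
Let $\lambda\in C^{n,\alpha}([0,T];M)$ be real, with $n\ge1$, and put $\beta=n+\alpha$. There are a constant $c_1=c_1(M,n,T)\ge M$ and entire functions $\lambda_0,\lambda_1,\dots$, real on $\RR$, such that $\lambda_j\to\lambda$ uniformly on $[0,T]$ and $|\lambda_j|,|\lambda_j'|\le c_1$ on $S_j$. For $j\ge1$, the difference $\mu_j=\lambda_j-\lambda_{j-1}$ satisfies
\[
|\mu_j(z)|\le c_12^{-j\beta},\qquad\Big|\int_w^z\mu_j\Big|\le c_12^{-j(\beta+1)}\qquad(z,w\in S_j).
\]
\end{lemma}

\begin{proof}
Continue $\lambda$ beyond $0$ and $T$ by its Taylor polynomials of degree $n$, and multiply by a fixed cutoff function. We may thus assume that $\lambda$ has compact support and obeys the $C^{n,\alpha}$ bounds on $\RR$ with constant $c$. For $\chi\in C_c^\infty(\RR)$ let $\check\chi(z)=\frac1{2\pi}\int\chi(\omega)e^{i\omega z}d\omega$, and define an entire function of $z=x+iy$ by
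\[
L_j[\chi](z)=2^j\int_\RR\check\chi(2^j(z-t))\lambda(t)\,dt=\int_\RR\check\chi(v+i2^jy)\,\lambda(x-2^{-j}v)\,dv.
\]
The kernel $v\mapsto\check\chi(v+i2^jy)$ has Fourier transform $\chi(\omega)e^{-2^jy\omega}$, so it stays in a bounded subset of the Schwartz space for $z\in S_j$. Hence, for fixed $\chi$, the function $L_j[\chi]$ and its $x$-derivative are bounded by $c$ on $S_j$. If $\chi$ vanishes near $0$, then all moments of the kernel vanish. In that case we may subtract from $\lambda$ its Taylor polynomial of degree $n$ at $x$. The remainder is at most $c|2^{-j}v|^\beta$, and so $|L_j[\chi]|\le c2^{-j\beta}$ on $S_j$.

Fix a real even $\chi$ equal to $1$ near $0$, and set $\lambda_j=L_j[\chi]$. On $\RR$ the function $\check\chi$ is real and has integral $1$, so there $\lambda_j$ is real and tends uniformly to $\lambda$. The functions $\chi_1(\omega)=\chi(\omega)-\chi(2\omega)$ and $\chi_2(\omega)=\chi_1(\omega)/(i\omega)$ vanish near $0$. Since $\mu_j=L_j[\chi_1]$, and $2^{-j}L_j[\chi_2]$ is a primitive of $\mu_j$, the lemma follows.
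\end{proof}

\begin{lemma}\label{l:sum}
Let $m\ge0$ be an integer and $0<\theta\le1$. Suppose that $\phi_0,\phi_1,\dots$ are smooth on $I$ and
\[
|\phi_j^{(k)}|\le A\,2^{j(k-m-\theta)}\qquad(0\le k\le m+2).
\]
Then $\phi=\sum_j\phi_j$ is in $C^m(I;CA/\theta)$, and $|\phi^{(k)}|\le CA$ for $k<m$. Moreover $\phi\in C^{m,\theta}\big(I;\frac{CA}{\theta(1-\theta)}\big)$ if $\theta<1$, and $\phi\in\Lambda_*^m(I;CA)$ if $\theta=1$.
\end{lemma}

\begin{proof}
The first assertion follows by summing geometric series. The first and second differences of $\phi^{(m)}$ with step $\delta$ are bounded respectively by
\[
A\sum_j2^{-j\theta}\min(2,\,2^j\delta)\qquad\text{and}\qquad A\sum_j2^{-j\theta}\min(4,\,4^j\delta^2).
\]
Split each sum where $2^j\delta=1$. For $\theta<1$ the first sum is at most $C\delta^\theta(\frac1{1-\theta}+\frac1\theta)$. For $\theta=1$ the second is at most $C\delta$.
\end{proof}

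\section{Properties of the curve at complex times}\label{s:W}

We will define a number $W_\lambda(\sigma)$ that plays the role of $\gamma(\sigma^2)$. We allow two kinds of pairs $(\lambda,\sigma)$: either $\sigma>0$ and $\lambda\in C^1[0,\sigma^2]$, or $\sigma\in\CC$ and $\lambda$ is holomorphic near the segment $[0,\sigma^2]$. Such a pair is \emph{admissible} if $|\sigma\lambda'|\le\frac1{12}$ on $[0,\sigma^2]$. The backward equation started at the tip, rescaled to unit time, is
\begin{equation}\label{e:ODE}
f'(u)=-\frac2{f(u)}+\sigma\lambda'\big(\sigma^2(1-u)\big)\quad(0<u\le1),\qquad f(0)=0.
\end{equation}
With $f$ as in the next lemma, we put
\[
W_\lambda(\sigma)=\lambda(0)+\sigma f(1).
\]

\begin{lemma}\label{l:exist}
If $|\sigma\lambda'|\le\eta\le\frac1{12}$ on $[0,\sigma^2]$, then \eqref{e:ODE} has a unique solution with
\begin{equation}\label{e:fbound}
|f(u)-2i\sqrt u|\le4\eta u\le u/3 .
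\end{equation}
For holomorphic $\lambda$, the function $W_\lambda$ is holomorphic on every open set of $\sigma$ for which $(\lambda,\sigma)$ is admissible.
\end{lemma}

\begin{proof}
Let $f_0(u)=2i\sqrt u$ and $d(f,g)=\sup_{0<u\le1}|f(u)-g(u)|/u$. The continuous functions on $[0,1]$ with $d(f,f_0)\le\frac13$ form a complete metric space $X$. Its elements satisfy $|f(u)|\ge\frac53\sqrt u$, so
\[
\Big|\frac2f-\frac2g\Big|\le\frac{18}{25}\,d(f,g)\le\frac34\,d(f,g)\qquad(f,g\in X).
\]
Let $\mathcal Ff(u)$ be the integral over $[0,u]$ of the right side of the differential equation. Then $d(\mathcal Ff,\mathcal Fg)\le\frac34d(f,g)$ and $d(\mathcal Ff_0,f_0)\le\eta$. As $\frac34\cdot\frac13+\frac1{12}=\frac13$, the map $\mathcal F$ is a contraction of $X$ into itself, and its fixed point satisfies $d(f,f_0)\le4\eta$. If $\lambda$ is holomorphic, the iterates $\mathcal F^kf_0(u)$ are holomorphic in $\sigma$, because the integrands are dominated by $Cu^{-1/2}$. They converge uniformly to $f(u)$.
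\end{proof}

\begin{lemma}\label{l:real}
Let $\lambda\in C^1[0,T]$ be real and let $0\le t_0<t_0+s\le T$. If $(\lambda(t_0+\cdot),\sqrt s)$ is admissible, then
\[
\gamma(t_0+s)=g_{t_0}^{-1}\big(W_{\lambda(t_0+\cdot)}(\sqrt s)\big).
\]
\end{lemma}

\begin{proof}
For $t=t_0+s(1-u)$ with $0<u\le1$, put $y(t)=\lambda(t)+\sqrt s\,f(u)$. Then $y(t)\in\HH$ by \eqref{e:fbound}, and $y'=2/(y-\lambda)$ by \eqref{e:ODE}. Hence $y(t)=g_t(z)$, where $z=g_{t_0}^{-1}(y(t_0))$. Since $y(t)-\lambda(t)\to0$ as $t\uparrow t_0+s$, we have $T_z=t_0+s$. Now use \eqref{e:tip}.
\end{proof}

The next lemma is the source of the half derivative.

\begin{lemma}\label{l:kernel}
Let $(\lambda,\sigma)$ and $(\tilde\lambda,\sigma)$ be admissible, and suppose that $\mu=\lambda-\tilde\lambda$ satisfies $|\mu|\le A$ on $[0,\sigma^2]$.

(i) We have $|W_\lambda(\sigma)-W_{\tilde\lambda}(\sigma)|\le CA$.

(ii) If also $\sigma\neq0$ and $\big|\int_w^{\sigma^2}\mu\big|\le A\rho$ for all $w\in[0,\sigma^2]$, then
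\[
|W_\lambda(\sigma)-W_{\tilde\lambda}(\sigma)|\le CA\,\frac{\sqrt\rho}{|\sigma|}.
\]
\end{lemma}

\begin{proof}
Let $f$ and $\tilde f$ be the two solutions of \eqref{e:ODE}, and set
\[
P=\frac2{f\tilde f},\qquad E(u)=\exp\int_u^1P(v)\,dv,\qquad K=E'=-PE.
\]
Let $\eta\le\frac1{12}$ bound both $|\sigma\lambda'|$ and $|\sigma\tilde\lambda'|$. By \eqref{e:ODE} and \eqref{e:fbound}, each of $-P$, $f'/f$ and $\tilde f'/\tilde f$ equals $\frac1{2u}+O(\eta u^{-1/2})$, with an absolute implied constant. The error is integrable, so $E(u)=(1+O(\eta))\sqrt u$. Since $K'/K=-f'/f-\tilde f'/\tilde f-P$, we obtain
\begin{equation}\label{e:K}
K(u)=\frac{1+O(\eta)}{2\sqrt u},\qquad K'(u)=-\frac{1+O(\eta)}{4u^{3/2}} .
\end{equation}

Put $q(u)=\mu(\sigma^2(1-u))$ and $Y=q+\sigma(f-\tilde f)$. Subtracting the two differential equations gives $Y'=P(Y-q)$, that is, $(EY)'=Kq$. As $Y$ is bounded, $E(0+)=0$ and $E(1)=1$, it follows that
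\begin{equation}\label{e:abel}
W_\lambda(\sigma)-W_{\tilde\lambda}(\sigma)=Y(1)=\int_0^1K(u)\,q(u)\,du .
\end{equation}
This proves (i).

In case (ii), the primitive $Q(u)=\int_0^uq$ satisfies $|Q(u)|\le A\min(u,r)$, where $r=\rho/|\sigma|^2$. Integration by parts turns \eqref{e:abel} into $K(1)Q(1)-\int_0^1K'Q$. By \eqref{e:K}, this has modulus at most
\[
CA\Big(\min(1,r)+\int_0^\infty\frac{\min(u,r)}{u^{3/2}}\,du\Big)\le5CA\sqrt r.\qedhere
\]
\end{proof}

\section{Smoothness of $\gamma$}\label{s:smooth}

Every $\beta>1$ can be written as $n+\alpha$ with $n\ge1$ and $0<\alpha\le1$. Theorem \ref{t:main} is therefore contained in the following statement.

\begin{theorem}\label{t:quant}
Let $\lambda\in C^{n,\alpha}([0,T];M)$, where $n\ge1$ and $0<\alpha\le1$, and let $0<s_0<T$. There is $c_0=c_0(M,n,T,s_0)$ such that $\gamma\in C^n([s_0,T];c_0)$ and

(i) $\gamma\in C^{n,\alpha+1/2}\big([s_0,T];\frac{c_0}{1-2\alpha}\big)$ if $\alpha<\frac12$,

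(ii) $\gamma\in\Lambda_*^n([s_0,T];c_0)$ if $\alpha=\frac12$,

(iii) $\gamma\in C^{n+1,\alpha-1/2}\big([s_0,T];\frac{c_0}{2\alpha-1}\big)$ if $\alpha>\frac12$.
\end{theorem}

\begin{proof}
Take $\beta$, $c_1$ and $\lambda_j$ from Lemma \ref{l:approx}. Let $\tau$ be the largest number with $\tau\le\min(1,s_0/2)$ and $c_1\sqrt{5\tau}\le\frac1{12}$, and let $\Omega$ be the disk $|z-3\tau|<2\tau$. Fix $t_0\in[0,T]$. For $z\in\Omega\cap S_j$, the segment $[t_0,t_0+z]$ lies in $S_j$, so $(\lambda_j(t_0+\cdot),\sqrt z)$ is admissible. By Lemma \ref{l:exist},
\[
w_j(z)=W_{\lambda_j(t_0+\cdot)}(\sqrt z)
\]
is holomorphic on $\Omega\cap S_j$ and lies within $\frac13\sqrt{|z|}$ of $\lambda_j(t_0)+2i\sqrt z$. Since $\lambda_j(t_0)$ is real and $\re z>\tau$,
\[
|w_j(z)|\le c,\qquad\im w_j(z)\ge\big(\sqrt2-\tfrac13\big)\sqrt{|z|}\ge\sqrt\tau .
\]

Define holomorphic functions on $\Omega\cap S_j$ by
\[
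\phi_0=g_{t_0}^{-1}\circ w_0,\qquad\phi_j=g_{t_0}^{-1}\circ w_j-g_{t_0}^{-1}\circ w_{j-1}\quad(j\ge1).
\]
By \eqref{e:inverse}, we have $|\phi_0|\le c_0$, and $g_{t_0}^{-1}$ is $c_0$-Lipschitz on the halfplane $\im w\ge\sqrt\tau$. Lemma \ref{l:kernel}(ii), with $A=c_12^{-j\beta}$ and $\rho=2^{-j}$, now gives
\[
|\phi_j|\le c_0\,2^{-j(\beta+1/2)}\quad\text{on }\Omega\cap S_j .
\]
This set contains the open disk of radius $\tau2^{-j}$ about each $s\in[2\tau,4\tau]$. By Cauchy's estimates,
\begin{equation}\label{e:cauchy}
|\phi_j^{(k)}(s)|\le c_0\,2^{j(k-\beta-1/2)}\qquad(2\tau\le s\le4\tau,\ \ 0\le k\le n+3).
\end{equation}
If also $t_0+s\le T$, then $w_j(s)\to W_{\lambda(t_0+\cdot)}(\sqrt s)$ by Lemma \ref{l:kernel}(i), and Lemma \ref{l:real} yields
\begin{equation}\label{e:series}
\gamma(t_0+s)=\sum_{j\ge0}\phi_j(s).
\end{equation}

Apply Lemma \ref{l:sum}, with $(m,\theta)=(n,\alpha+\frac12)$ if $\alpha\le\frac12$ and with $(m,\theta)=(n+1,\alpha-\frac12)$ if $\alpha>\frac12$. Because $t_0$ is arbitrary and $2\tau\le s_0$, this proves all the assertions on every subinterval of $[s_0,T]$ of length at most $2\tau$. The estimates for differences with step $\delta>\tau$ follow from the bound on $|\gamma^{(m)}|$.
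\end{proof}

\noindent{\bf Remark.} For $n\ge2$ these are the estimates of \cite[Theorem 4.1]{LT}, with the same dependence on $\alpha$, except in one respect. The bound on $\sup|\gamma^{(n+1)}|$ in case (iii) is written there without the factor $(2\alpha-1)^{-1}$. Section \ref{s:example} shows that this factor is necessary.

\section{Real analyticity of $\gamma$}\label{s:analytic}

\begin{proof}[Proof of Theorem \ref{t:analytic}]
Extend $\lambda$ holomorphically to a convex neighborhood of $[0,T]$ on which $|\lambda'|$ is bounded, say by $M$. Given $t_1\in(0,T]$, choose $t_0\in[0,t_1)$ with $M\sqrt{t_1-t_0}<\frac1{12}$. By Lemma \ref{l:exist}, $W_{\lambda(t_0+\cdot)}(\sqrt{z-t_0})$ is holomorphic and takes values in $\HH$ for $z$ near $t_1$. By Lemma \ref{l:real}, its image under $g_{t_0}^{-1}$ is a holomorphic extension of $\gamma$.
\end{proof}

\section{Behavior of $\gamma$ at $s=0$}\label{s:base}

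Lemma \ref{l:real} with $t_0=0$ says that $\Gamma(s)=W_\lambda(s)$ for small $s>0$. Both proofs in this section start from this identity.

\subsection{Smoothness of $\gamma(s^2)$}

\begin{proof}[Proof of Theorem \ref{t:base}]
If $\lambda$ is analytic, then $W_\lambda$ is holomorphic near $0$, and Theorem \ref{t:analytic} covers $s>0$.

Now let $\lambda\in C^{n,\alpha}([0,T];M)$, and keep the notation of Section \ref{s:smooth}. Near a point of $(0,\sqrt T]$, equation \eqref{e:series} gives $\Gamma(s)=\sum_j\phi_j(s^2-t_0)$ for suitable $s_0$ and $t_0$. By the chain rule the terms obey bounds of the form \eqref{e:cauchy}, so Lemma \ref{l:sum} applies.

It remains to treat $[0,R]$, where $R=\min(1,\frac1{24c_1})$. There $\Gamma=\sum_j\psi_j$, with $\psi_0=W_{\lambda_0}$ and $\psi_j=W_{\lambda_j}-W_{\lambda_{j-1}}$. The function $\psi_j$ is holomorphic on $V_j=\{\sigma:|\sigma|<2R,\ \sigma^2\in S_j\}$. The two parts of Lemma \ref{l:kernel} (or \eqref{e:fbound}, if $j=0$) give
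\[
|\psi_j(\sigma)|\le\frac{c\,2^{-j(\beta+1/2)}}{|\sigma|+2^{-j/2}}\qquad(\sigma\in V_j).
\]
Let $s\in[0,R]$ and $\ell=s+2^{-j/2}\le2$. The open disk about $s$ of radius $R2^{-j}/(2\ell)$ lies in $V_j$, and on it the denominator above is at least $\ell/2$. Hence, for $1\le k\le n+3$,
\[
|\psi_j^{(k)}(s)|\le c\,\ell^{k-1}2^{j(k-\beta-1/2)}\le c\,2^{j(k-\beta-1/2)} .
\]
Thus $\Gamma'=\sum_j\psi_j'$, and Lemma \ref{l:sum} with $m+\theta=\beta-\frac12$ completes the proof.
\end{proof}

\subsection{Expansion of $\gamma$}

As in \cite{LT}, we compare $\gamma$ with a curve whose driving function has the same derivatives at $0$. Here the Taylor polynomial itself will do.

\begin{proof}[Proof of Theorem \ref{t:series}]
Let $p_k$ be the Taylor polynomial of $\lambda$ of degree $k\le n$ at $0$. By Lemma \ref{l:kernel}(i),
\[
\gamma(t)=W_{p_n}(\sqrt t)+O(t^{n+\alpha}),\qquad W_{p_n}(\sigma)-W_{p_k}(\sigma)=O(|\sigma|^{2k+2}).
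\]
By Lemma \ref{l:exist}, we can write $W_{p_n}(\sigma)=2i\sigma+\sum_{m\ge2}b_m(i\sigma)^m$ near $0$. The second estimate shows that $b_m$ depends only on $p_k$ when $m\le2k+1$. If $\sigma$ is purely imaginary, then so are all the iterates $\mathcal F^kf_0$, and therefore $W_{p_n}(\sigma)$ is real. Hence every $b_m$ is real.
\end{proof}

\section{An example: $\lambda\in C^{n+1/2}$ and $\gamma\notin C^{n,1}$}\label{s:example}

Fix $n\ge1$, let $T=1$ and $\beta=n+\frac12$, and let $\epsilon>0$ be small. In this section $c$ depends only on $n$. Set
\[
\mu_j(z)=\epsilon\,2^{-j\beta}z^{2^j},\qquad\lambda_J=\sum_{j=1}^J\mu_j,\qquad\lambda=\sum_{j=1}^\infty\mu_j .
\]
By Lemma \ref{l:sum}, $\lambda\in C^{n+1/2}[0,1]$. Let $\gamma_J$ be the curve driven by $\lambda_J$.

On the disk $|z|<1+2^{-j}$ we have $|\lambda_j'|\le C\epsilon$, and $\mu_j$ satisfies the estimates of Lemma \ref{l:approx} with $C\epsilon$ in place of $c_1$. On the part of this disk where $\re z>\frac14$, the function $\phi_j(z)=W_{\lambda_j}(\sqrt z)-W_{\lambda_{j-1}}(\sqrt z)$ is therefore holomorphic and bounded by $C\epsilon2^{-j(n+1)}$. As in Section \ref{s:smooth}, for $s\in[\frac34,1]$ and $k\le n+2$,
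\begin{equation}\label{e:ex}
\gamma(s)=2i\sqrt s+\sum_{j\ge1}\phi_j(s),\qquad|\phi_j^{(k)}(s)|\le c\,2^{j(k-n-1)},
\end{equation}
and $\gamma_J$ is obtained by stopping the sum at $j=J$.

By \eqref{e:K}, the kernel $K(u)-\frac1{2\sqrt u}$ and its derivative obey the bounds used for $K$ and $K'$, with an extra factor $C\epsilon$. Applying the integration by parts of Lemma \ref{l:kernel} to this kernel, we get
\[
\phi_j=B_j\mu_j+O\big(\epsilon^22^{-j(n+1)}\big),\qquad B_j=\int_0^1\frac{(1-u)^{2^j}}{2\sqrt u}\,du\ge\frac{2^{-j/2}}4 .
\]
The lower bound comes from the range $u\le2^{-j}$. The error term is holomorphic on $|z-1|<2^{-j}$, so its derivative of order $n+1$ at $1$ is at most $c\epsilon^2$ in modulus. Also $2^{-j/2}\mu_j^{(n+1)}(1)\to\epsilon$. If we fix $\epsilon=\epsilon(n)$ small enough, then $\re\phi_j^{(n+1)}(1)\ge\epsilon/8$ for all large $j$, and so
\begin{equation}\label{e:growth}
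|\gamma_J^{(n+1)}(1)|\ge\epsilon J/8-c .
\end{equation}

For $\delta=2^{-J}$ with $J\ge2$, it follows from \eqref{e:ex} that
\[
\Big|\frac{\gamma^{(n)}(1)-\gamma^{(n)}(1-\delta)}\delta-\gamma_J^{(n+1)}(1)\Big|
\le c\,\delta\sum_{j=0}^J2^j+\frac c\delta\sum_{j>J}2^{-j}\le c .
\]
By \eqref{e:growth}, the difference quotient is unbounded as $J\to\infty$. Hence $\Lambda_*^n$ cannot be replaced by $C^{n,1}$ in Theorem \ref{t:main}.

Finally, take $\alpha=\frac12+\frac1J$ with $J\ge4$. For $j\le J$ we have $2^{-j\beta}\le2\cdot2^{-j(n+\alpha)}$, so Lemma \ref{l:sum} gives $\lambda_J\in C^{n,\alpha}([0,1];C)$. Since $J=2/(2\alpha-1)$, inequality \eqref{e:growth} shows that the factor $(2\alpha-1)^{-1}$ in Theorem \ref{t:quant}(iii) is needed even for $\sup|\gamma^{(n+1)}|$.

\end{document}
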